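\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cyc}{\chi_{\rm cyc}}

\begin{document}

\title{Torsion points, complex multiplication and Galois structures}
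\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian scheme with complex multiplication over a ring of integers. Dividing a torsion point by $p^n$ gives a torsor, whose Galois structure is measured by Taylor's class-invariant homomorphism. For elliptic curves and $p\geq 5$ this structure is trivial, as Taylor conjectured. We show that the conjecture holds for $A$ at almost all primes if and only if $A$ is geometrically isogenous to a product of elliptic curves. In fact, if $A$ is geometrically simple of dimension at least $2$ and the odd prime $p$ splits completely in the CM field, then the Galois structure determines a $p$-primary torsion point up to a bounded error, throughout the division tower. We also prove that the structure becomes trivial over the maximal order after a single base change, provided the reflex field satisfies Leopoldt's conjecture; for surfaces this is unconditional. Finally, we give non-ordinary primes at which the conjecture holds for a simple abelian surface.
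\end{abstract}

\section{Introduction}

This article concerns a question left open by the work on the \emph{class-invariant homomorphism} of M.~J. Taylor \cite{Ta}: what is the Galois structure of the torsors obtained by dividing torsion points on an abelian variety of dimension greater than one? The homomorphism is available in great generality, since Gillibert has extended it to all points of a N\'eron model by means of log flat torsors \cite{Gi3}. Its values on torsion points, however, have been understood only for elliptic curves. We determine here which abelian varieties with complex multiplication behave like elliptic curves, and we describe how the others behave (see Theorems \ref{main} and \ref{maxorder}).

The problem has two parts. One concerns ideal classes, and is governed by a form of the principal ideal theorem. The other concerns congruences at $p$, and is governed by a comparison of Frobenius elements. In dimension one, elliptic functions settle both parts at once. In higher dimension the two parts have opposite answers.

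\subsection{Class invariants}

Let $F$ be a number field, $A$ an abelian scheme over $\OO_F$, and $A^t$ its dual. Fix an odd prime $p$, and let $L$ be a finite extension of $F$. For $P\in A^t(L)$, the fibre $[p^n]^{-1}(P)$ is a torsor under $A^t[p^n]$ over $\OO_L$. Its algebra, the \emph{Kummer order} of $P$, is an invertible module over the algebra of the Cartier dual $A[p^n]$. Comparing it with the Kummer order of $0$, one obtains a homomorphism \cite{Wa,Ta}
$$
\psi_n:A^t(L)\longrightarrow \Pic(A[p^n]_{\OO_L}).
$$
By \cite{Ag2}, and up to a sign convention, $\psi_n(P)$ is the restriction to $A[p^n]$ of the rigidified line bundle $\LL_P$ on $A_{\OO_L}$ defined by $P$. We put $\psi_\infty=(\psi_n)_{n\geq 1}$. We say that \emph{Taylor's conjecture holds for $A$ at $p$} if $\psi_\infty$ vanishes on $A^t(L)_{\rm tors}$ for every $L$.

For elliptic curves with complex multiplication and $p\geq 5$, this was proved by Srivastav and Taylor \cite{SrT}. Agboola \cite{Ag3} removed the hypothesis of complex multiplication, Pappas \cite{Pa} allowed a general base, and Gillibert \cite{Gi1} allowed semi-stable reduction.

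Much less is known in higher dimension. Pappas's theorem over a general base fails there \cite[Theorem C]{Pa}, and Gillibert \cite{Gi2} obtained non-zero invariants for certain isogenies attached to Weil restrictions of elliptic curves. Cassou-Nogu\`es, Gillibert and Jehanne \cite{CGJ} ask what becomes of the conjecture in higher dimension, and suggest that it may hold for some varieties. Assuming Vandiver's conjecture, they prove a version over the maximal order for the isogeny $1-\zeta_p$ on the Jacobian of $y^p=x(1-x)$.

\subsection{Ordinary primes}

Let $K$ be a CM field of degree $2\dim A$. We say that $A$ has \emph{complex multiplication by $\OO_K$} if $\OO_K$ acts on $A$ over $\OO_F$. The reflex field of $A$ is then a CM subfield $k$ of $F$. If $p$ splits completely in $K$, then $A$ is ordinary at all primes above $p$. Our main result is the following.

\begin{thm}
\label{main}
Let $A$ have complex multiplication by $\OO_K$, and suppose that $A_{\Qb}$ is not isogenous to a power of an elliptic curve. Let $p$ be an odd prime which splits completely in $K$. Then there is an integer $c\geq 0$ such that, for every finite extension $L$ of $F$ inside $F(A[p^\infty])$, the kernel of
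$$
\psi_\infty:A^t(L)[p^\infty]\longrightarrow \varprojlim_n\Pic(A[p^n]_{\OO_L})
$$
is killed by $p^c$.
\end{thm}

Thus a point of order $p^m$ has a class invariant of order at least $p^{m-c}$. The theorem is unconditional. Its hypotheses are stable under finite extension of $F$, so no base change restores the conjecture. Together with the known case of dimension one, it gives a classification.

\begin{cor}
\label{classif}
Let $A$ be an abelian scheme over $\OO_F$ such that $A_{\Qb}$ is of CM type, not necessarily simple. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $A_{\Qb}$ is isogenous to a product of elliptic curves;
\item[$(ii)$] Taylor's conjecture holds for $A$ at all but finitely many primes;
\item[$(iii)$] Taylor's conjecture holds for $A$ at a set of primes of density one.
\end{enumerate}
\end{cor}

Here is the idea of the proof. Let $\p$ be a prime of $K$ above $p$. The group $A[\p^\infty]$ is of multiplicative type above one half of the $p$-adic primes of $k$. The norm along multiplication by $p$ is a global operation on trivializations of $\LL_P$, and at each of these primes it is approximated by a local Frobenius element. So a trivialization produces a global unit which is close, at each such prime $v$, to a root of unity recording the Frobenius eigenvalue at $v$. We show that these roots of unity must almost coincide. For an elliptic curve there is only one $v$, and this is no constraint. Otherwise there are at least two, and their Frobenius eigenvalues differ.

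The local tool is Coleman's norm operator \cite{Co}. The global tools are the weak Leopoldt theorem and a theorem of Monsky \cite{Mo}. Iwasawa theory was applied to class invariants by Agboola \cite{Ag1} and by Agboola and Taylor \cite{AT}, for points of infinite order on elliptic curves with complex multiplication.

\subsection{Vanishing results}

The classes of Theorem \ref{main} are essentially invisible in ideal class groups. Recall that $k$ is \emph{$p$-rational} if its maximal abelian pro-$p$ extension unramified outside $p$ has Galois group $\Z_p^{1+[k:\Q]/2}$.

\begin{thm}
\label{maxorder}
Let $A$ have complex multiplication by $\OO_K$, and let $p$ be an odd prime unramified in $K$. Assume Leopoldt's conjecture for $k$ at $p$. Then there is a finite abelian extension $k'/k$ with the following property. For every finite extension $L$ of $Fk'$, every $P\in A^t(L)_{\rm tors}$ and every $n$, the class $\psi_n(P)$ becomes trivial on the normalization of $A[p^n]_{\OO_L}$. If $k$ is $p$-rational, one can take $k'=k$.
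\end{thm}

In other words, the Kummer orders of all torsion points become isomorphic over the maximal order. By Brumer's theorem \cite{Br}, the assumption holds when the maximal real subfield of $k$ is abelian over $\Q$. This covers all abelian surfaces, and all $A$ for which $K$ is abelian over $\Q$. The proof uses no modular functions. The units which replace elliptic units are produced by a determinant argument, modelled on Witt's proof of the principal ideal theorem \cite{Wi}.

Finally, the splitting hypothesis of Theorem \ref{main} matters. At certain other primes, the conjecture holds for the whole tower of $\p$-power isogenies.

\begin{thm}
\label{inert}
Let $A$ have complex multiplication by $\OO_K$, let $p$ be an odd prime unramified in $K$, and let $\p\mid p$ be a prime of $K$ of degree one. Suppose that $p\OO_k=v\bar v$ with $v$ prime, that $p$ does not divide the class number of $k$, and that the $\bar v$-units of $k$ generate $\OO_{k,v}^\times/(\OO_{k,v}^{\times})^p$. Then $\LL_P$ is trivial on $A[\p^n]_{\OO_L}$ for every finite extension $L$ of $F$, every $P\in A^t(L)_{\rm tors}$ and every $n$.
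\end{thm}

Example \ref{ex23} gives a simple surface satisfying these hypotheses. We do not decide the conjecture at the remaining primes, and we do not treat varieties without complex multiplication or points of infinite order.

The article is organized as follows. Section \ref{two} gathers what we need about torsion line bundles and complex multiplication. Section \ref{three} contains two results on units in the compositum of the $\Z_p$-extensions of a CM field; abelian varieties play no role there. In Section \ref{four} we introduce the norm operator, prove the theorems above, and work out two examples.

\section{Line bundles and complex multiplication}
\label{two}

\subsection{Definitions and notation}

Number fields lie in $\Qb$, and $G_L=\Gal(\Qb/L)$. The prime $p$ is odd, and $\log$ is the $p$-adic logarithm. We write the cyclotomic character as $\cyc=\omega\kappa$, where $\omega$ is the Teichm\"uller character and $\kappa$ takes values in $1+p\Z_p$. The compositum of the $\Z_p$-extensions of $k$ is denoted by $\tilde k$.

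If $[L':L]$ is prime to $p$ and $Y$ is finite flat over $\OO_L$, then $\Pic(Y)\to\Pic(Y_{\OO_{L'}})$ is injective on $p$-primary torsion, as one sees by taking norms. Since $\LL_P^{\otimes p^n}\simeq[p^n]^*\LL_P$, the class $\psi_n(P)$ is killed by $p^n$. In proving that it vanishes for a torsion point $P$, we may therefore assume that $P$ has $p$-power order, and we may make extensions of degree prime to $p$.

\subsection{Torsion line bundles}
\label{bundles}

Let $H$ be a $p$-divisible group over $\OO_L$, and put $H_n=H[p^n]$. Let $e:H_m\to\mu_{p^m}$ be a homomorphism over $\OO_L$. The map $[p^m]:H_{n+m}\to H_n$ is an $H_m$-torsor, so $e$ defines a line bundle $\LL(e)$ on $H_n$. Its sections are the functions $s$ on $H_{n+m}$ such that
\begin{equation}
\label{rule}
s(x+u)=e(u)\,s(x)\qquad (u\in H_m).
\end{equation}
It is trivial if and only if some invertible function satisfies \eqref{rule}.

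Let $P\in A^t(L)$ be killed by $p^m$. The Weil pairing gives a character $e_P$ of $A[p^m]$. With a suitable sign convention, $\LL_P$ is the line bundle attached to $e_P$ and to the torsor $[p^m]:A\to A$. Hence, if $H$ is a direct factor of $A[p^\infty]$, then
$$
\LL_P|_{H_n}\simeq\LL(e),\qquad e=e_P|_{H_m}.
$$

\subsection{The reflex field and Frobenius elements}
\label{cm}

Let $A$ have complex multiplication by $\OO_K$, with CM type $\Phi\subset\Hom(K,\Qb)$. By definition, $G_k$ is the stabilizer of $\Phi$. The field $k$ lies in the Galois closure of $K$, so $p$ is unramified (resp. completely split) in $k$ whenever it is so in $K$. We use the following classical facts, for which see \cite{Sh} and \cite[\S7]{SeT}.
\begin{enumerate}
\item[(a)] The field $k$ is quadratic if and only if $A_{\Qb}$ is isogenous to a power of an elliptic curve.
\item[(b)] The group $G_F$ acts on $T_pA$ through a character $\rho:G_F\to(\OO_K\otimes\Z_p)^\times$. Under class field theory, its restriction to $(\OO_F\otimes\Z_p)^\times$ is $(N_\Phi\circ N_{F/k})^{-1}$. Here $N_\Phi$ is the reflex norm from $k$ to $K$, which satisfies $N_\Phi(a)\overline{N_\Phi(a)}=N_{k/\Q}(a)$.
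\item[(c)] For each prime $w$ of $F$, the Frobenius endomorphism of $A$ modulo $w$ is an element $\pi_w\in\OO_K$ with $\pi_w\bar\pi_w=\#(\OO_F/w)$.
\end{enumerate}
For $t\geq 1$, put $F_t=F(A[p^t],\mu_{p^t})$.

\begin{lem}
\label{lambda}
Suppose that $p$ is unramified in $K$. There is a continuous homomorphism $\lambda:\Gal(\tilde k/k)\to K\otimes\Q_p$ such that $\log\rho=\lambda$ on $G_F$. The degree $[F_1:F]$ is prime to $p$, and $F_t\subset F_1\tilde k$ for all $t$.
\end{lem}

\begin{proof}
By (b) and Kronecker's theorem, $N_\Phi$ sends units to roots of unity. So $-\log N_\Phi$ is a homomorphism on $(\OO_k\otimes\Z_p)^\times$ which kills $\OO_k^\times$. By class field theory, it is defined on an open subgroup of the Galois group of the maximal abelian extension of $k$ unramified outside $p$. Its target is a $\Q_p$-vector space, so it extends uniquely to the whole group, and the extension $\lambda$ factors through $\Gal(\tilde k/k)$. By (b), the homomorphism $\log\rho-\lambda$ on $G_F$ is everywhere unramified. It therefore has finite image, and so is zero.

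The group $(\OO_K/p)^\times$ has order prime to $p$, and hence so does $\Gal(F_1/F)$. Finally $\rho=\exp\lambda$ and $\cyc=\kappa$ on $G_{F_1}$, which gives the inclusion.
\end{proof}

Let $\p$ be a prime of $K$ with $K_\p=\Q_p$. Then $A[\p^\infty]$ has height one, and we write $\chi_\p:G_F\to\Z_p^\times$ for its character. By (c) and the Chebotarev theorem, $\chi_\p\chi_{\bar\p}=\cyc$.

Let $\iota:\Qb\to\Qb_p$ be an embedding, inducing primes $w$ of $F$ and $v$ of $k$. Looking at the Lie algebra, one sees that $A[\p^\infty]$ is of multiplicative type at $w$ if the embedding $K\to K_\p$ belongs to $\iota\Phi$, and is \'etale at $w$ otherwise. This condition depends only on $v$, and it holds for exactly one of $v$ and $\bar v$. We denote by $\Sigma(\p)$ the set of primes $v\mid p$ of $k$ for which it holds.

\begin{lem}
\label{frob}
Suppose that $p$ splits completely in $K$. Let $r$ be a common multiple of the absolute residue degrees of the fields $F_w(A[p],\mu_{p^\infty})$, for $w\mid p$. For each $w$, choose $\sigma_w\in\Gal(\overline{F}_w/F_w)$ which fixes $A[p]$ and $\mu_{p^\infty}$ and induces the $p^r$-th power map on the residue field.

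If $w$ lies above $v\in\Sigma(\p)$, then $\alpha_v=\chi_\p(\sigma_w)\in 1+p\Z_p$ depends only on $v$. The numbers $\alpha_v$, for $v\in\Sigma(\p)$, are pairwise distinct.
\end{lem}

\begin{proof}
The residue degrees in question are finite, since $\Q_p(\mu_{p^\infty})/\Q_p$ is totally ramified. Let $\beta_w\in\OO_K$ be the power of $\pi_w$ which induces the $p^r$-th power Frobenius modulo $w$. Its complex absolute values are all $p^{r/2}$. It generates the ideal $\prod\q^r$, where $\q$ runs over the primes for which $A[\q^\infty]$ is multiplicative at $w$. This set of primes is the CM type $\iota\Phi$.

By the definition of $k$, to know $\iota\Phi$ is to know $\iota|_k$. As $p$ splits completely in $k$, this is the same as knowing $v$. By Kronecker's theorem, $\beta_w/\beta_{w'}$ is therefore a root of unity if and only if $w$ and $w'$ lie above the same prime of $k$.

If $v\in\Sigma(\p)$, then $A[\bar\p^\infty]$ is \'etale at $w$. So $\chi_\p(\sigma_w)^{-1}=\chi_{\bar\p}(\sigma_w)$ is the image of $\beta_w$ in $K_{\bar\p}=\Q_p$. Both assertions follow, because $1+p\Z_p$ is torsion-free.
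\end{proof}

\section{Units in multiple $\Z_p$-extensions}
\label{three}

In this section $k$ is any CM field in which $p$ is unramified. Put $k_\infty=\tilde k(\mu_p)$, so that
$$
\Gal(k_\infty/k)=\Delta\times\Gamma,\qquad \Delta=\Gal(k(\mu_p)/k),\qquad\Gamma=\Gal(\tilde k/k).
$$
The group $\Delta$ has order $p-1$ and lies in the inertia group of every prime above $p$. Let $\Lambda=\Z_p[[\Gamma]]$. A \emph{layer} is a number field $L$ with $k(\mu_p)\subset L\subset k_\infty$. A superscript $\omega$ denotes the part of a module on which $\Delta$ acts through $\omega$.

\subsection{Extensions ramified at half of the primes}

In this paragraph and the next, $\Sigma$ is a set of primes of $k$ such that the set of primes above $p$ is the disjoint union of $\Sigma$ and $\overline\Sigma$. If $L$ is a layer or $L=k_\infty$, let $X(L)$ be the Galois group of the maximal abelian pro-$p$ extension of $L$ unramified outside $\Sigma$.

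For a finite $p$-primary $\Gal(k_\infty/k)$-module $V$ with $V=V^\omega$, put
$$
\Sel(V)=\ker\Big(H^1(\OO_k[1/p],V)\longrightarrow\prod_{v\in\overline\Sigma}H^1(k_v,V)\Big).
$$

\begin{lem}
\label{control}
If $G_L$ acts trivially on $V$, then $\Hom_{\Gal(L/k)}(X(L),V)=\Sel(V)$. The $\Lambda$-module $X(k_\infty)^\omega$ is finitely generated, and for every layer $L$ its module of coinvariants under $\Gal(k_\infty/L)$ is $X(L)^\omega$.
\end{lem}

\begin{proof}
Let $v\in\overline\Sigma$. The groups $\Gal(L/k)$ and $\Gal(Lk_v^{\rm ur}/k_v)$ are abelian. Each contains an element which acts on $V$ by a scalar not congruent to $1$ modulo $p$. So their cohomology with values in $V$ vanishes in all degrees.

By inflation and restriction, $H^1(\OO_k[1/p],V)$ is then the group of equivariant homomorphisms $G_L\to V$ unramified outside $p$. Such a homomorphism is unramified above $v$ if and only if the class vanishes in $H^1(k_v,V)$. This proves the first assertion. Applying it to $L$ and to $k_\infty$, for all $V$, gives the coinvariants. Finite generation follows by Nakayama's lemma.
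\end{proof}

\begin{cor}
\label{Xzero}
Suppose that $\Sigma=\{v\}$, that $p$ does not divide the class number of $k$, and that the $\bar v$-units generate $\OO_{k,v}^\times/(\OO_{k,v}^\times)^p$. Then $X(L)^\omega=0$ for every layer $L$.
\end{cor}

\begin{proof}
By Lemma \ref{control} and Nakayama's lemma, it suffices to show that $\Sel(\mu_p)=0$. By the hypothesis on the class number, an element of this group is represented by a $v$-unit which is a $p$-th power in $k_{\bar v}$. Applying complex conjugation to the last hypothesis, we see that
$$
\OO_k[1/v]^\times\otimes\mathbb{F}_p\longrightarrow\OO_{k,\bar v}^\times\otimes\mathbb{F}_p
$$
is surjective. Both sides have dimension $[k:\Q]/2$, so the map is injective.
\end{proof}

\subsection{Local and global roots of unity}

We need two known results.
\begin{enumerate}
\item[(A)] The Leopoldt defect is bounded in the cyclotomic $\Z_p$-extension of a number field. This is Iwasawa's weak Leopoldt theorem; see \cite[\S10.3]{NSW}.
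\item[(B)] Let $f\in\Lambda$. The set of finite-order characters $\xi$ of $\Gamma$ with $\xi(f)=0$ is a finite union of \emph{flats}. A flat is a set defined by finitely many equations $\xi(\gamma)=\eta$, with $\gamma\in\Gamma$ and $\eta\in\mu_{p^\infty}$. This is Monsky's theorem \cite[Theorem 2.6]{Mo}.
\end{enumerate}

\begin{prop}
\label{rigid}
There is an integer $c_0\geq 0$, depending only on $k$, $p$ and $\Sigma$, with the following property. Let $L$ be a layer, and let $(\zeta_v)_{v\in\Sigma}$ be elements of $\mu_{p^\infty}(L)$. Suppose that there is $\varepsilon\in\OO_L^\times\otimes\Z_p$ whose image in the principal units of $L_w$ is $\zeta_v$, for all $v\in\Sigma$ and all $w\mid v$. Then $\zeta_v^{p^{c_0}}$ is independent of $v$.
\end{prop}

\begin{proof}
For a layer $L$, define $Z(L)$ by the exact sequence of class field theory
$$
0\longrightarrow Z(L)\longrightarrow \OO_L^\times\otimes\Q_p\xrightarrow{\ \log\ }\prod_{v\in\Sigma}L\otimes_k k_v\longrightarrow X(L)\otimes_{\Z_p}\Q_p\longrightarrow 0 .
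$$
A non-trivial character of $\Gal(L/k)$ has multiplicity $[k:\Q]/2$ in both middle terms. It therefore occurs in $Z(L)$ if and only if it occurs in $X(L)\otimes\Q_p$. Let $I\subset\Lambda$ be the annihilator of $X(k_\infty)^\omega$. For a character $\xi$ of $\Gal(L/k(\mu_p))$, Lemma \ref{control} now gives
\begin{equation}
\label{support}
\omega\xi\text{ occurs in }Z(L)\quad\Longleftrightarrow\quad\xi(I)=0 .
\end{equation}

The layers $k(\mu_{p^n})$ are CM fields, so their units are real up to finite index. If an element of (real units)$\,\otimes\,\Q_p$ has logarithm zero above $\Sigma$, then it also has logarithm zero above $\overline\Sigma$. Thus $\dim Z(k(\mu_{p^n}))$ is the Leopoldt defect, which is bounded by (A). By \eqref{support}, there are a finite-order character $\xi_1$ of $\Gamma/\ker\kappa$ and an element $f\in I$ such that $\xi_1(f)\neq0$.

By (B), the finite-order zeros of $f$ form finitely many flats, and none of these contains $\xi_1$. For the $i$-th flat, choose a defining equation $\xi(\gamma_i)=\eta_i$ which $\xi_1$ does not satisfy. Let $M_i\in\Z[T]$ be the minimal polynomial of $\eta_i$, and put
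$$
\theta=\prod_i M_i(\gamma_i)\in\Lambda .
$$
By \eqref{support}, $\theta$ kills $Z(L)^\omega$ for every layer $L$.

We claim that $\kappa(\theta)\neq0$. If $\eta_i\neq1$, then $M_i$ has no root in $\Q_p$. If $\eta_i=1$, then $\xi_1(\gamma_i)\neq1$, and hence $\kappa(\gamma_i)\neq1$. This proves the claim, and we put $c_0=\ord_p\kappa(\theta)$.

Now let $\varepsilon$ be as in the statement. The group $\Gal(L/k)$ acts on the local image $(\zeta_v)_v$ of $\varepsilon$ through $\omega\kappa$. We may therefore replace $\varepsilon$ by its $\omega$-component. Its image in $\OO_L^\times\otimes\Q_p$ then lies in $Z(L)^\omega$. So $\varepsilon^\theta$ is torsion, that is, it is a root of unity $\zeta\in L$. Localizing, we find $\zeta_v^{\kappa(\theta)}=\zeta$ for all $v\in\Sigma$.
\end{proof}

\begin{rmq}
\label{cnought}
If $Z(L)=0$, the conclusion holds for $L$ with $c_0=0$. By \cite{Br}, this is the case when $L$ is abelian over $\Q$.
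\end{rmq}

\subsection{A principal ideal theorem}

We begin with a statement about pro-$p$ groups.

\begin{prop}
\label{lift}
Let $G$ be a finitely generated pro-$p$ group with $G^{\rm ab}=\Gamma\times\TT$, where $\Gamma\simeq\Z_p^d$ and $\TT$ is finite. Suppose that
$$
\dim H^1(G,\mathbb{F}_p)-\dim H^2(G,\mathbb{F}_p)\geq d .
$$
Let $\Gamma_1$ be an open subgroup of $\Gamma$, and let $G_1\subset G$ be the preimage of $\Gamma_1\times\{1\}$. Let $W\to\overline W$ be a surjection of continuous $\Gamma_1$-modules, finitely generated over $\Z_p$. Then the inflation to $G_1$ of any class in $H^1(\Gamma_1,\overline W)$ lifts to $H^1(G_1,W)$.
\end{prop}

\begin{proof}
By Shapiro's lemma we may induce the modules and assume that $\Gamma_1=\Gamma$. Choose minimal generators $x_1,\dots,x_d,t_1,\dots,t_r$ of $G$ such that the $x_i$ map to a basis of $\Gamma$ and the $t_j$ map to generators of $\TT$. By hypothesis, $G$ is defined by $r$ relations. Put
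$$
R=\Z_p[[G^{\rm ab}]]=\Z_p[\TT][[X_1,\dots,X_d]],\qquad X_i=x_i-1,\qquad T_j=t_j-1,
$$
and regard $X$ and $T$ as column vectors.

Let $(U\,|\,B)$ be the matrix of Fox derivatives of the relations, with entries in $R$. Here $U$ has size $r\times d$ and $B$ has size $r\times r$. A $1$-cocycle of $G$ with values in a compact $R$-module is the same thing as a pair of vectors $(a,a')$, its values on the $x_i$ and the $t_j$, satisfying $Ua+Ba'=0$. The coboundary of $b$ is $(Xb,Tb)$, so $UX+BT=0$. Put $D=\det B$ and $C=\mathrm{adj}(B)\,U$. Then
\begin{equation}
\label{cramer}
CX=-DT .
\end{equation}

Write $D=D_0+\sum_iD_iX_i$, with $D_0\in\Z_p[\TT]$ and $D_i\in R$. Setting $X=0$ in \eqref{cramer} gives $D_0T=0$. Hence $D_0=u\nu$, where $u\in\Z_p$ and $\nu=\sum_{t\in\TT}t$. Under the augmentation, $U$ becomes zero and $B$ becomes a presentation matrix of $\TT$. So $u\,\#\TT$ generates the ideal $\#\TT\cdot\Z_p$, and $u$ is a unit.

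Let $z$ be a cocycle of $\Gamma$ with values in $\overline W$, and put $z_i=z(x_i)$. Then $X_iz_l=X_lz_i$ for all $i,l$. By Shapiro's lemma, $H^1(G_1,W)=H^1(G,W[\TT])$, and likewise for $\overline W$. Under this identification, the inflation of $z$ is the class of $((\nu z_i)_i,0)$.

Choose a vector $a\in W^d$ lifting $(z_i)_i$. Since $BC=DU$, the pair $(Da,-Ca)$ is a cocycle with values in $W[\TT]$. We compute its reduction to $\overline W[\TT]$. Put $b=\sum_lD_lz_l$. First,
$$
Dz_i=u\nu z_i+\sum_lD_lX_lz_i=u\nu z_i+X_ib .
$$
Next, \eqref{cramer} and $D_0T=0$ give $\sum_i(C_{ji}+D_iT_j)X_i=0$ for each $j$. The $X_i$ form a regular sequence in $R$, so this relation is a combination of the trivial relations $X_lX_i-X_iX_l=0$. The trivial relations are also satisfied by the $z_i$. Therefore $\sum_i(C_{ji}+D_iT_j)z_i=0$, that is,
$$
-\sum_iC_{ji}z_i=T_jb .
$$
The reduction of $(Da,-Ca)$ is thus $u\cdot((\nu z_i)_i,0)$ plus the coboundary of $b$. Dividing by $u$ gives the required lift.
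\end{proof}

\begin{thm}
\label{units}
Assume Leopoldt's conjecture for $k$ at $p$. There is a finite abelian extension $k'/k$, trivial if $k$ is $p$-rational, with the following property. If $L$ is a number field containing $k'(\mu_p)$, and if $a\in L^\times$ becomes a $p^m$-th power in $L\tilde k$, then $a\in\OO_L^\times\cdot(L^\times)^{p^m}$.
\end{thm}

\begin{proof}
Let $G$ be the Galois group of the maximal pro-$p$ extension of $k$ unramified outside $p$, and let $d=1+[k:\Q]/2$. The inequality of Proposition \ref{lift} is Shafarevich's bound on the number of relations of $G$; see \cite[\S10.7]{NSW}. Leopoldt's conjecture says that $G^{\rm ab}$ has rank $d$. Choose a decomposition $G^{\rm ab}=\Gamma\times\TT$ with $\TT$ finite and $\Gamma\simeq\Z_p^d$, and let $k'$ be the fixed field of $\Gamma$.

The image of $G_L$ in $G^{\rm ab}$ is an open subgroup $\Gamma_1$ of $\Gamma$, isomorphic to $\Gal(L\tilde k/L)$. Let $L_0\subset L$ be its fixed field, and put $L_1=L_0(\mu_p)$. Let $W$ be $\Z_p$ with $G$ acting through $\kappa$. Over $L_1$ we identify $W$ with $\Z_p(1)$.

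By hypothesis, the Kummer class of $a$ is inflated from $H^1(\Gamma_1,W/p^m)$. By Proposition \ref{lift}, it is therefore the image of a class in $H^1(\OO_{L_0}[1/p],W)$. The restriction of this class to $L_1$ is an element
$$
\varepsilon\in H^1(\OO_{L_1}[1/p],\Z_p(1))^\omega=(\OO_{L_1}[1/p]^\times\otimes\Z_p)^\omega .
$$
The absolute ramification indices of $L_0$ above $p$ are powers of $p$. So the primes above $p$ are totally ramified in $L_1/L_0$, and are fixed by $\Delta$. Since $\omega\neq1$, the valuations of $\varepsilon$ at these primes vanish. Thus $\varepsilon\in\OO_{L_1}^\times\otimes\Z_p$, and $a$ agrees with $\varepsilon$ modulo $p^m$-th powers.
\end{proof}

\begin{rmq}
For the $\Z_p$-extensions of a fixed CM field, related statements about normal bases of $p$-integers are due to Kersten and Michali\v{c}ek \cite{KM}; see also \cite{Gr}. The point of Theorem \ref{units} is that one field $k'$ works for all $L$ and all $m$.
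\end{rmq}

\section{Galois structure of the torsors}
\label{four}

\subsection{A norm operator}

Let $H$ be a $p$-divisible group of height one over $\OO_L$, and let $e:H_m\to\mu_{p^m}$ be a homomorphism. Let $S_n(e)$ be the set of $G_L$-equivariant maps $s:H_{n+m}(\Qb)\to\overline\Z^\times$ which satisfy \eqref{rule}. By paragraph \ref{bundles}, a trivialization of $\LL(e)$ on $H_n$ gives an element of $S_n(e)$.

\begin{dfn}
Let $s\in S_{n+1}(e)$ and $x\in H_{n+m}(\Qb)$. Choose points $x_1,\dots,x_p$ with sum $x$, such that the $p^mx_i$ are the $p$ solutions $y$ of $py=p^mx$. We put
$$
(\N s)(x)=s(x_1)\cdots s(x_p).
$$
\end{dfn}

Such points exist: take $x'+ix''$ for $|i|<p/2$, where $px'=x$ and $x''$ has order $p^{m+1}$. Up to order, two choices differ by elements of $H_m$ with sum zero. So the product is well defined by \eqref{rule}, and it is equivariant. Replacing $x_1$ by $x_1+u$ shows that $\N s$ satisfies \eqref{rule}. We have thus defined a map $\N:S_{n+1}(e)\to S_n(e)$.

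The next statement adapts Coleman's congruences \cite{Co}. It is the only place where we use that a trivialization is a function on the scheme $H_{n+m}$, and not merely on its normalization.

\begin{prop}
\label{congr}
Let $w\mid p$ be a prime of $L$ at which $H$ is of multiplicative type, and fix an $L$-embedding $\Qb\to\overline{L}_w$. Let $\sigma\in\Gal(\overline{L}_w/L_w)$ fix $\mu_{p^\infty}$ and induce the $p^r$-th power map on the residue field. If $s\in S_{n+j+r}(e)$ comes from a trivialization, then for all $x\in H_{n+m}(\Qb)$,
$$
(\N^{j+r}s)(x)\equiv\sigma\big((\N^js)(x)\big)\pmod{w^{j+1}} .
$$
\end{prop}

\begin{proof}
Let $R$ be the completed ring of integers of $L_w^{\rm ur}$, with uniformizer $\varpi$. Over $R$ there is an isomorphism $z:H\to\mu_{p^\infty}$, and $e=z^a$ on $H_m$ for some integer $a$. The function $z^{-a}s$ is invariant under $H_m$. Hence
$$
s=z^af(z^{p^m})
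$$
for some unit $f$ of the ring $R[[Y-1]]$. Let $\mathcal N$ be Coleman's operator on these units, defined by $(\mathcal Nf)(Y^p)=\prod_{\zeta^p=1}f(\zeta Y)$. It is multiplicative, and it commutes with the action $f\mapsto f^\sigma$ on coefficients. The definition of $\N$ gives
$$
\N^js=z^a\,(\mathcal N^jf)(z^{p^m}).
$$

We recall two properties of $\mathcal N$. Note first that the substitution $Y\mapsto Y^p$ is injective modulo $\varpi$, so divisibility by a power of $\varpi$ can be tested after this substitution. Since $(\mathcal Nf)(Y^p)\equiv f(Y)^p$ modulo $\varpi$, the reduction of $\mathcal Nf$ is obtained by raising the coefficients of $f$ to the $p$-th power. Therefore
$$
\mathcal N^rf\equiv f^\sigma\pmod\varpi .
$$
Next, let $i\geq1$ and $h\in R[[Y-1]]$. The series $\sum_\zeta h(\zeta Y)$ has coefficients in $\varpi R$. Expanding the product, we obtain
$$
\mathcal N(1+\varpi^ih)\equiv1\pmod{\varpi^{i+1}}.
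$$
Applying the second property $j$ times to $\mathcal N^rf/f^\sigma$ gives $\mathcal N^{j+r}f\equiv(\mathcal N^jf)^\sigma$ modulo $\varpi^{j+1}$. The proposition follows on evaluating at $x$, because $\sigma$ fixes the root of unity $z(x)$.
\end{proof}

\subsection{The case of ordinary primes}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P\in A^t(L)$ be killed by $p^m$, and suppose that $\psi_\infty(P)=0$. This remains true over any larger field, so we may assume that $L=F_t$ with $t\geq m$.

Fix a prime $\p\mid p$ of $K$, and put $H=A[\p^\infty]$, $\Sigma=\Sigma(\p)$ and $e=e_P|_{H_m}$. Since $A[p^m]=\bigoplus_\p A[\p^m]$ and the Weil pairing is perfect, it suffices to bound the order of $e$ independently of $P$, $m$ and $t$.

Let $r$, $\sigma_w$ and $\alpha_v$ be as in Lemma \ref{frob}, and put $q=p^{t-1}$. The element $\sigma_w^q$ fixes $A[p^t]$ and $\mu_{p^\infty}$, hence it fixes $L$. Choose a generator $x$ of $H_{t+m}(\Qb)$. For $v\in\Sigma$, the point $(\alpha_v^q-1)x$ lies in $H_m$, and we put
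$$
\zeta_v=e\big((\alpha_v^q-1)x\big)\in\mu_{p^m}\subset L .
$$

We first construct a global unit with these local components. Let $j\geq0$. By hypothesis there is a trivialization $s$ of $\LL(e)$ on $H_{t+j+qr}$. Put
$$
y=(\N^js)(x),\qquad y'=(\N^{j+qr}s)(x),\qquad\varepsilon_j=y'/y .
$$
For $\tau\in G_L$ we have $\chi_\p(\tau)\equiv1$ modulo $p^t$, so $\tau x-x\in H_m$. By \eqref{rule},
$$
\tau(y)/y=\tau(y')/y'=e\big((\chi_\p(\tau)-1)x\big).
$$
Hence $\varepsilon_j\in\OO_L^\times$. Let $w'$ be a prime of $L$ above $v\in\Sigma$, and let $w$ be the prime of $F$ below it. Proposition \ref{congr}, applied to $\sigma_w^q$, gives
$$
\varepsilon_j\equiv\sigma_w^q(y)/y=\zeta_v\pmod{w'^{\,j+1}} .
$$
Let $\varepsilon$ be a limit point of the sequence $(\varepsilon_j)$ in the compact group $\OO_L^\times\otimes\Z_p$. Its image at every prime above $v\in\Sigma$ is $\zeta_v$.

We now descend to the layer $L_0=L\cap k_\infty$, which contains $\mu_{p^m}$. By Lemma \ref{lambda}, $Lk_\infty=F_1k_\infty$. So the degree
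$$
\delta=[L:L_0]=[F_1k_\infty:k_\infty]
$$
is independent of $t$. The norm $N_{L/L_0}(\varepsilon)$ has image $\zeta_v^\delta$ at every prime above $v\in\Sigma$. By Proposition \ref{rigid}, $\zeta_v^{\delta p^{c_0}}$ does not depend on $v$.

By fact (a) of paragraph \ref{cm}, the set $\Sigma$ has $[k:\Q]/2\geq2$ elements. Choose two of them, $v$ and $v'$. We have shown that
$$
e\big(\delta p^{c_0}(\alpha_v^q-\alpha_{v'}^q)\,x\big)=1 .
$$
By Lemma \ref{frob}, $\alpha_v\neq\alpha_{v'}$. Both lie in $1+p\Z_p$, so
$$
\ord_p(\alpha_v^q-\alpha_{v'}^q)=t-1+\ord_p(\alpha_v-\alpha_{v'}).
$$
Since $p^tx$ generates $H_m$, the character $e$ is killed by $p^{c(\p)}$, where
\begin{equation}
\label{constant}
c(\p)=c_0+\ord_p\delta+\ord_p(\alpha_v-\alpha_{v'})-1 .
\end{equation}
The theorem holds with $c=\max_\p c(\p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classif}]
An isogeny of degree prime to $p$ induces an isomorphism of $p$-divisible groups, compatible with the bundles $\LL_P$. On a product, $\LL_P$ is the exterior product of the bundles attached to the components of $P$.

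Assume $(i)$, and choose an isogeny to a product of elliptic curves over a finite Galois extension $F'/F$. These curves have good reduction everywhere. By \cite{SrT,Ag3}, the conjecture holds for $A$ at each $p\geq5$ which divides neither $[F':F]$ nor the degree of the isogeny. This proves $(ii)$, which implies $(iii)$.

Suppose that $(i)$ fails. Over a finite extension of $F$, there is an isogeny $A\to B\times B'$, where $B$ is geometrically simple of dimension at least $2$ and has complex multiplication by a maximal order $\OO_K$. Apply Theorem \ref{main} to $B$. The conjecture then fails for $A$ at each odd prime which splits completely in $K$ and does not divide the degree of the isogeny. These primes have positive density, so $(iii)$ fails.
\end{proof}

\subsection{Maximal orders}

\begin{proof}[Proof of Theorem \ref{maxorder}]
Let $k'$ be as in Theorem \ref{units}. We may assume that $p^mP=0$. The normalization of $A[p^n]_{\OO_L}$ is a disjoint union of schemes $\Spec\OO_{L(Q)}$, with $Q\in A[p^n](\Qb)$. Replacing $L$ by $L(Q)$, we must show that $Q^*\LL_P$ is trivial for $Q\in A[p^n](L)$. By Lemma \ref{lambda}, we may also assume that $L\supset F_1$.

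By paragraph \ref{bundles}, $Q^*\LL_P$ is the line bundle attached to the $\mu_{p^m}$-torsor over $\OO_L$ obtained by pushing $[p^m]^{-1}(Q)$ along $e_P$. By Lemma \ref{lambda}, this torsor has a point over $L\tilde k$. By Theorem \ref{units}, its generic fibre is therefore the Kummer torsor of a unit.

A finite torsor over $\OO_L$ with an $L$-point is trivial, so $H^1_{\rm fppf}(\OO_L,\mu_{p^m})$ injects into $H^1(L,\mu_{p^m})$. Hence our torsor is itself the Kummer torsor of a unit, and its line bundle is trivial.
\end{proof}

\begin{exm}
\label{ex11}
Let $A$ be the Jacobian of $y^2=x^5+1$, so that $K=k=\Q(\mu_5)$, and let $p=11$. Put $F=k(A[132],\mu_{11})$. The variety $A$ has good reduction everywhere over $F$, since its points of order $3$ and $4$ are rational \cite[\S2]{SeT}. The degree $[F:k]$ is prime to $11$, and $F=F_1$. We claim that \emph{every non-zero $P\in A^t[11]$ has $\psi_n(P)\neq0$ for large $n$, although all these classes vanish over the maximal order}.

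We evaluate \eqref{constant} for $t=m=1$. The layer $L_0$ is $\Q(\mu_{55})$, so we can take $c_0=0$ by Remark \ref{cnought}. The integer $\delta$ is prime to $11$, and $r$ can be chosen prime to $11$.

Given $\p$, choose a fifth root of unity $\zeta\equiv9$ modulo $\bar\p^2$; this is possible because $3^5\equiv1$ modulo $121$. We have $11=\prod_{i=1}^4(2+\zeta^i)$. Up to roots of unity, the two numbers $\beta_w$ prime to $\bar\p$ are the $r$-th powers of $(2+\zeta^2)(2+\zeta^4)$ and of $(2+\zeta^3)(2+\zeta^4)$. Now
$$
\frac{2+\zeta^2}{2+\zeta^3}\equiv\frac{83}{5}\equiv65\pmod{\bar\p^2},
$$
and $65$ is congruent to $-1$ modulo $11$ but not modulo $121$. So $\ord_p(\alpha_v-\alpha_{v'})=1$, and $c(\p)=0$.

For the second assertion, $k$ has class number one and unit rank one. The unit $\zeta+\zeta^{-1}\equiv36$ is not congruent to a root of unity of $\Z_{11}$ modulo $\bar\p^2$. So $k$ is $11$-rational, and Theorem \ref{maxorder} applies with $k'=k$.
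\end{exm}

\subsection{Primes at which the conjecture holds}

\begin{proof}[Proof of Theorem \ref{inert}]
The hypotheses are symmetric in $v$ and $\bar v$, so we may assume that $\Sigma(\p)=\{v\}$. Put $H=A[\p^\infty]$.

We first descend $H$. Let $\lambda_\p:G_k\to\Q_p$ be the $\p$-component of the homomorphism of Lemma \ref{lambda}. It equals $\log\cyc$ on inertia at $v$ and vanishes on inertia at $\bar v$, because this is so on open subgroups. So $\lambda_\p$ modulo $p\Z_p$ is everywhere unramified, and is zero by the hypothesis on the class number. Put $\chi_0=\exp\lambda_\p:G_k\to1+p\Z_p$.

Over $k(\mu_p)$, the character $\chi_0$ is unramified outside $v$, and $\cyc\chi_0^{-1}$ is unramified outside $\bar v$. By gluing, there is a unique $p$-divisible group $H'$ over $\OO_{k(\mu_p)}$ with character $\chi_0$ which is \'etale outside $v$ and of multiplicative type outside $\bar v$. We may assume that $L\supset F_1$. Then $\chi_\p=\chi_0$ on $G_L$, and so $H\simeq H'$ over $\OO_L$.

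The restriction of $\LL_P$ to $H_n$ depends only on the component of $P$ in the factor of $A^t[p^\infty]$ dual to $H$. Let $p^m$ be the order of this component. The restriction is then $\LL(e)$, for a character $e$ of $H_m$ of exact order $p^m$. Let $M_0\subset\tilde k$ be the field cut out by $\kappa\chi_0^{-1}$ modulo $p^m$, and put $M=M_0(\mu_p)$. Then $M\subset L$, and $e$ is defined over $M$. It suffices to show that $\LL(e)$ is trivial on $H'_n$ over $\OO_M$.

Let $\mathfrak A$ be the algebra of $H'_n$ over $\OO_M$. The generic fibre of $H'$ is defined over $M_0$ by $\chi_0$. By the uniqueness of $H'$, the group $\Delta=\Gal(M/M_0)$ therefore acts on the scheme $H'_n$ for every $n$. An element $\tau\in\Delta$ carries $e$ to $e^{\omega(\tau)}$, so the class of $\LL(e)$ lies in $(\Pic(\mathfrak A)\otimes\Z_p)^\omega$.

The algebra $\mathfrak A\otimes\Q$ is a product of layers $M_i$, and $\Delta$ acts on each factor in the usual way. The order $\mathfrak A$ is \'etale, hence maximal, outside $v$. So $\Pic(\mathfrak A)$ is an equivariant quotient of the product of the ray class groups of the $M_i$ modulo a power of $v$. Consequently $(\Pic(\mathfrak A)\otimes\Z_p)^\omega$ is a quotient of $\prod_iX(M_i)^\omega$, which is zero by Corollary \ref{Xzero}.
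\end{proof}

\begin{exm}
\label{ex23}
Let $\phi=(1+\sqrt5)/2$ and $k=\Q(\sqrt{-6-\phi})$. This is a non-Galois quartic CM field of discriminant $1025$. It is the reflex field of a simple abelian surface $A$ with complex multiplication by the ring of integers of $K=\Q\big(\sqrt{-13+2\sqrt{41}}\big)$. The Minkowski bound of $k$ is less than $5$, and the two primes of norm $4$ are generated by the roots of $T^2-(\phi-1)T+2$. So $k$ has class number one.

Take $p=23$. Since $8^2\equiv41$ and $7^2\equiv-13+2\cdot8$ modulo $23$, the field $K$ has a prime $\p$ of degree one above $23$. The prime $23$ is inert in $\Q(\phi)$. The polynomial $T^2-(4\phi-1)T+23$ has discriminant $-(6+\phi)(3\phi-2)^2$, so it has a root $\pi\in k$. Then $23\OO_k=v\bar v$ with $\bar v=(\pi)$.

In $k_v=\Q_{23}(\phi)$ we have $\pi\equiv b-23/b$ modulo $23^2$, where $b=4\phi-1$. This gives $N_{k_v/\Q_{23}}(\pi)\equiv4$ modulo $23^2$. Since $4^{11}\equiv1+17\cdot23$ modulo $23^2$, the trace of $\frac1{23}\log\pi$ is a unit. On the other hand $\phi^{24}=46368\,\phi+28657$, and $46368$ is divisible by $23$ exactly once. So $\frac1{23}\log\phi$ is a unit of trace zero.

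It follows that $\pi$ and $\phi$ generate $\OO_{k,v}^\times$ modulo $23$rd powers, and Theorem \ref{inert} applies. Over any number field where $A$ has its complex multiplication and good reduction everywhere, all torsion line bundles $\LL_P$ are thus trivial on all the groups $A[\p^n]$. By Theorem \ref{main}, the conjecture fails for the same surface at every odd prime which splits completely in $K$.
\end{exm}

\end{document}
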